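\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Counting Ternary Self-Dual Codes of Length 24}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harada and Munemasa found the numbers of inequivalent ternary self-dual
$[24,12,6]$ and $[24,12,3]$ codes by a computer search in the
$24$-dimensional odd unimodular lattices.
We derive both numbers from Burnside's lemma and the known number of
extremal codes. No code or lattice is constructed, and the
calculation can be done by hand.
\end{abstract}

\section{Introduction}

Self-dual codes of a given length are usually enumerated by
constructing inequivalent codes until the mass formula shows that none
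is missing (see~\cite{RS}). In this paper we count the ternary
self-dual codes of length $24$ without constructing them.

A {\em code} of length $n$ means a subspace $C$ of $\FF_3^n$.
It is {\em self-dual} if $C=C^\perp$ for the standard inner product,
and then all its weights are multiples of $3$.
Let $G_n$ be the group of the $2^nn!$ monomial matrices.
Codes in the same $G_n$-orbit are {\em equivalent}, and $\Aut(C)$
denotes the stabilizer of $C$.

Lengths up to $20$ were settled in~\cite{CPS,MPS,PSW}.
A self-dual code of length $24$ has minimum weight at most
$9$~\cite{MS}, and Leon, Pless and Sloane~\cite{LPS} proved that
exactly two classes attain $9$. The remaining cases are due to
Harada and Munemasa~\cite{HM}.

\begin{thm}\label{thm}
Up to equivalence, the number of ternary self-dual $[24,12,6]$ codes
is $166$, and the number of ternary self-dual $[24,12,3]$ codes is $170$.
\end{thm}

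The proof in~\cite{HM} starts from Borcherds' list of the $273$ odd
unimodular lattices of dimension $24$, and finds the orbits of
$3$-frames in them by a computer search for cliques.
We show instead, by linear algebra and one explicit sum, that there are
$338$ classes, of which $168$ have no word of weight $3$.
This needs no classification, search, equivalence test or computer
program; the arithmetic is recorded in Section~\ref{Sec:24}.
The result of~\cite{LPS} is used only for the subtraction $168-2$.
Unlike~\cite{HM}, we do not obtain generator matrices.

Burnside's lemma was applied to linear codes by Fripertinger and
Kerber~\cite{FK}, and to binary self-orthogonal codes by Hou~\cite{Hou},
whose work is the closest in method. The decomposition in
Lemma~\ref{Lem:F} is the usual one for quasi-cyclic codes~\cite{LS}.
When all blocks have dimension $3$, Lemma~\ref{Lem:U} is the mass
formula for codes over $\FF_q[u]/(u^3)$ (see~\cite{CJ}).
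Masses of codes were sorted by their words of weight $3$
in~\cite{LPS}; Lemma~\ref{Lem:S} sieves numbers of classes instead.

\section{Preliminaries}

A {\em space} is a finite-dimensional vector space over $K=\FF_Q$,
of characteristic $3$, with a nondegenerate form which is either
symmetric, with $Q=3$, or Hermitian.
A {\em Lagrangian} is a subspace $L=L^\perp$, and a space having one
is {\em split}. If a symmetric space has an orthogonal basis with $p$
vectors of norm $1$ and $p'$ of norm $-1$, its {\em Witt class} is
$p-p'\bmod 4$.

Let $\nu$ be the Witt index of a space $U$. If $U$ is symmetric, put
$e=\dim U-2\nu$; this is $0,1,2,1$ for Witt class $0,1,2,3$.
If $U$ is Hermitian, then $\nu=\lfloor\dim U/2\rfloor$, and we put
$e=\dim U-2\nu+\frac12$. The number of totally isotropic
$j$-dimensional subspaces of $U$ is
\[
I_j(U)=\gb{\nu}{j}\prod_{i=1}^{j}(Q^{\nu+e-i}+1),
\]
where the bracket is the $Q$-binomial coefficient
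\cite[Lemma~9.4.1]{BCN}. Let $\lambda_m$ be the value of $I_m$ for a
split space of dimension $2m$.

\begin{lem}\label{Lem:U}
Let a split space $V$ be the orthogonal sum of $2m$ Jordan blocks of a
unipotent isometry $u$, each of dimension $1$, $3$ or $9$. Suppose that
at most one block has dimension $9$, or that $Q=3$ and there are just
two such blocks, which are copies of each other.
Let $U$ be the orthogonal sum of one line for each block of dimension
greater than $1$, the line being Witt equivalent to the block.
Then the number of $u$-invariant Lagrangians of $V$ is
\begin{equation}\label{Eq:U}
\sum_{j\ge0} I_j(U)\,Q^{jm}\lambda_{m-j}.
\end{equation}
\end{lem}

\begin{proof}
Put $N=u-u^{-1}$. Then $K[N]=K[u]$ and $(Nx,y)=-(x,Ny)$.
A Lagrangian $L$ is invariant if and only if $(NL,L)=0$.

Write $V=B\perp V'$, where $B$ is the sum of the blocks of dimension
$9$, and let $L$ be invariant. Suppose that $L\subset N^iB+V'$, where
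$0\le i\le2$. For $v\in L$, the equation $(N^{4-i}v,N^{4-i}v)=0$ reads
$a\bar a=0$ or $a_1^2+a_2^2=0$ in the coordinates of $v$ in
$N^iB/N^{i+1}B$, so these vanish. Hence $L\subset N^3B+V'$ and
$L\supset N^6B$. Replacing $B$ by $N^3B/N^6B$, we may assume that all
blocks have dimension $1$ or $3$.

Put $R=N^2V$, so that $R^\perp=\ker N^2$ and $NR^\perp=R$.
Write $V=T\oplus M\oplus R$, with $T$ totally isotropic and
$M=(T\oplus R)^\perp\cong R^\perp/R$. Then $M$ is split of dimension
$2m$. We identify $U$ with $V/R^\perp$ under the form $(Nx,Ny)$, so that
$N$ embeds $U$ isometrically in $M$.
For a Lagrangian $L$, let $W$ be its image in $U$, and let $A$ be the
image of $L\cap R^\perp$ in $M$, which is a Lagrangian of $M$.
If $L$ is invariant, then $NW\subset A$. There are
$I_j(U)\lambda_{m-j}$ pairs $(W,A)$ with $NW\subset A$ and $\dim W=j$.

Fix such a pair, vectors $x_1,\dots,x_j\in T$ representing a basis of
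$W$, and a complement $A'$ of $A$ in $M$. A Lagrangian giving $(W,A)$ is
spanned by vectors
\[
v_i=x_i+y_i+r_i\qquad(y_i\in A',\ r_i\in R,\ 1\le i\le j)
\]
and by the vectors of $A+R$ orthogonal to all $v_i$. It determines, and
is determined by, the $y_i$ and the matrix $((r_i,x_k))$. The only
condition is $(v_i,v_k)=0$, which prescribes the symmetric (resp.\
Hermitian) part of this matrix. So there are $Q^{jm}\kappa$ such
Lagrangians, where $\kappa$ is the number of skew-symmetric (resp.\
skew-Hermitian) $j\times j$ matrices.
As $NW\subset A$, we have $(NL,L\cap R^\perp)=0$. Thus $L$ is invariant
exactly when the skew matrix
\[
(Nv_i,v_k)=(Nx_i,x_k)+(Nx_i,y_k)-(y_i,Nx_k)
\]
vanishes. The images of the $Nx_i$ in $A$ are independent, so
$((Nx_i,y_k))$ takes every matrix value equally often.
Hence the proportion of invariant $L$ is $1/\kappa$.
\end{proof}

We also use Birkhoff's formula for the number of submodules of a given
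type (see \cite{But} and \cite[Chapter~II]{Mac}), in the following case.
A unipotent map over $\FF_Q$ with $r$ Jordan blocks, $b$ of dimension
$3$ and the others of dimension $1$, has
\begin{equation}\label{Eq:B}
\sum_{0\le k\le j\le i\le r,\ j\le b}
Q^{j(r-i)+k(b-j)}\gb{r-j}{i-j}\gb{b-k}{j-k}\gb{b}{k}
\end{equation}
invariant subspaces.

\section{Self-dual codes with a given automorphism}

A {\em triple} is a line spanned by a vector of weight $3$.
For $g\in G_n$, a {\em $g$-packing} is a $g$-invariant set $S$ of triples
with disjoint supports, possibly empty. Let $c(g,S)$ be the number of
orbits of $g$ on $S$, and put
\[
H_n(z)=\frac1{\#G_n}\sum_{(C,g,S)}z^{c(g,S)},
\]
where $C$ is self-dual of length $n$, $g\in\Aut(C)$, and $S$ is a
$g$-packing in $C$.

\begin{lem}\label{Lem:S}
There are $H_n(0)$ classes of self-dual codes of length $n$, and exactly
$H_n(-1)$ of them have no word of weight $3$.
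\end{lem}

\begin{proof}
The class of $C$ contributes the average of $\sigma(g)=\sum_Sz^{c(g,S)}$
over $\Aut(C)$. This is $1$ if $z=0$ or if $C$ contains no triple.
Let $z=-1$ and let $C$ contain a triple. We show that the average is $0$.

If the triples of $C$ have disjoint supports, then $S$ is an arbitrary
union of orbits, and $\sigma(g)=0$. Otherwise, by orthogonality, two
triples share exactly two coordinates. They span a tetracode $E$, which
is self-dual and hence a direct summand of $C$. Any triple of $C$
overlapping $E$ lies in $E$. The four triples of $E$ overlap pairwise, and
$\Aut(E)$ is transitive on them. Let $l$ be the length of the $g$-orbit
of $E$, and let $\phi(g)$ be the number of triples of $E$ fixed by $g^l$.
Then $\sigma(g)=(1-\phi(g))\sigma'(g)$, where $\sigma'$ is the sum over
the packings avoiding the orbit of $E$. As $a$ runs through
$\Aut(E)\subset\Aut(C)$, the value $\sigma'(ga)$ is constant and
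$(ga)^l|_E$ runs through $\Aut(E)$. By transitivity, $\phi(ga)$ has
average $1$.
\end{proof}

For $\varepsilon=\pm1$, the {\em cycle} $l_\varepsilon$ is the space
$\FF_3[x]/(x^l-\varepsilon)$, with orthonormal basis $1,x,\dots,x^{l-1}$,
together with the isometry given by multiplication by $x$.
The cycle $\bar l_\varepsilon$ is the same with the form negated.
Define their {\em sizes} and {\em masses} by
\[
|l_\varepsilon|=l,\quad \mu(l_\varepsilon)=\frac1{2l},\qquad
|\bar l_\varepsilon|=3l,\quad \mu(\bar l_\varepsilon)=\frac z{2l}.
\]
A {\em type} is a formal product $\tau=\prod\xi^{m_\xi}$ of cycles. Put
$|\tau|=\sum m_\xi|\xi|$ and $\mu(\tau)=\prod\mu(\xi)^{m_\xi}/m_\xi!$,
and let $F(\tau)$ be the number of invariant Lagrangians in the
orthogonal sum of the cycles of $\tau$.

\begin{lem}\label{Lem:H}
$H_n(z)=\sum_{|\tau|=n}\mu(\tau)F(\tau)$.
\end{lem}

\begin{proof}
Fix $(g,S)$, and let $D$ be the span of $S$. The codes $C$ to be counted
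correspond to the invariant Lagrangians of $D^\perp/D$.
For the triple $\langle(1,1,1)\rangle\subset\FF_3^3$, this quotient is
spanned by $(1,-1,0)$, of norm $-1$. The stabilizer of the triple has
order $12$, and half of its elements act on the quotient as $-1$.
So $D^\perp/D$ has one unbarred cycle for each orbit of $g$ on the
coordinates not covered by $S$, and one barred cycle for each orbit
on $S$.

On $l$ given coordinates, $2^{l-1}(l-1)!=\#G_l/(2l)$ matrices give
$l_\varepsilon$. On $3l$ given coordinates there are
$\#G_{3l}/(12^ll!)$ sets of $l$ disjoint triples, and for each set
$12^l(l-1)!/2$ matrices give $\bar l_\varepsilon$; the product is
$\#G_{3l}/(2l)$. Distributing the $n$ coordinates among the cycles gives
the formula.
\end{proof}

Write $l=3^ak$ with $3\nmid k$. The cycles $l_\varepsilon$ and
$\bar l_\varepsilon$ {\em belong to} $d$ if $x^k-\varepsilon$ has a root
of order $d$. This means $d\mid k$ if $\varepsilon=1$, and $d\mid 2k$,
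$d\nmid k$ if $\varepsilon=-1$.
The {\em class} of $l_\varepsilon$ is $(-1)^a\chi$, where
$\chi=\pm1$ and $\chi\equiv k\pmod3$; the class of $\bar l_\varepsilon$
is its negative.

\begin{lem}\label{Lem:F}
If $|\tau|\le24$, then $F(\tau)=\prod_{3\nmid d}F_d(\tau)$, with $F_d$ as
follows. Let $r$ cycles of $\tau$ belong to $d$, and let $b$ of these have
$3\mid l$. Let $f$ be the order of $3$ modulo $d$, and put $Q=3^f$,
$m=r/2$.
\begin{itemize}
\item[\rm(a)] Let $d\le2$. Then $F_d=0$ unless the $r$ classes have sum
$0$ modulo $4$. In that case $F_d$ is~\eqref{Eq:U}, where $U$ is the
diagonal form whose entries are the classes of the $b$ cycles.
\item[\rm(b)] Let $d>2$, with $-1$ a power of $3$ modulo $d$. Then $F_d=0$
for odd $r$. For even $r$, it is the $(\varphi(d)/f)$-th power
of~\eqref{Eq:U}, with $U$ Hermitian of dimension $b$.
\item[\rm(c)] For all other $d$, $F_d$ is the $(\varphi(d)/(2f))$-th power
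of~\eqref{Eq:B}.
\end{itemize}
\end{lem}

\begin{proof}
Write the isometry as $hu$, where $h$ and $u$ are powers of it,
$h$ has order prime to $3$, and $u$ is unipotent. The space and its
invariant Lagrangians decompose orthogonally along the kernels $V_d$ of
the cyclotomic polynomials $\Phi_d(h)$. Further, $V_d$ has $\varphi(d)/f$
components, one for each irreducible factor of $\Phi_d$, and each is a
vector space over $\FF_Q$. Since
$x^l-\varepsilon=(x^k-\varepsilon)^{3^a}$, a cycle belonging to $d$ gives
one Jordan block of $u$, of dimension $3^a$, in each component.

In (a), the block of $l_\varepsilon$ has a basis of $3^a$ vectors with
disjoint supports of size $k$, so its Witt class is the class of the cycle.
In (b), the factors of $\Phi_d$ are self-reciprocal. The components are
then mutually orthogonal, and the form on each is the trace of a Hermitian
form. Lemma~\ref{Lem:U} applies in both cases, because two blocks of
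dimension $9$ in a component can only come from $9_+^2$ or $9_-^2$.
In (c), $k\ge4$ and so $a\le1$. The components are totally isotropic and
fall into dual pairs. An invariant Lagrangian of a pair is the sum of an
arbitrary invariant subspace of one member and its annihilator in the
other.
\end{proof}

\section{Self-dual codes of length 24}\label{Sec:24}

In this section we evaluate $H_{24}(0)$ and $H_{24}(-1)$. They are
integers by Lemma~\ref{Lem:S}, so an error below $1/2$ is harmless.
The tables are rounded from a calculation with several more digits, and
all series are truncated to total size at most $24$.

Call a cycle {\em pure} if it belongs to only one $d$. This happens when
$k=1$, or when $k=2,4,8,16$ and $\varepsilon=-1$; then $d\mid32$.
The other cycles of a type form a product $\alpha\beta\gamma$, where
\begin{itemize}
\item $\alpha$ consists of the cycles with $k=2$, $\varepsilon=1$;
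\item $\beta$ consists of those with $k=4,8,16$, $\varepsilon=1$;
\item $\gamma$ consists of those for which $k$ has a prime factor $\ge5$.
\end{itemize}
We omit the subscript $+$ in $\alpha$ and $\beta$.
For a type $s$ without pure cycles, put
\[
X_d(s)=\sum_\rho\mu(\rho)F_d(s\rho)\,t^{|\rho|}\qquad(d\mid32),
\]
where $\rho$ runs over the products of pure cycles belonging to $d$, and
put
\[
Z(s)=\sum_\alpha\mu(\alpha)t^{|\alpha|}X_1(\alpha s)X_2(\alpha s),\quad
Y(s)=\prod_{d=4,8,16,32}X_d(s),\quad
P(\gamma)=\prod_{d\nmid32}F_d(\gamma).
\]
By Lemmas~\ref{Lem:H} and~\ref{Lem:F},
\begin{equation}\label{Eq:main}
H_{24}(z)=\sum_\gamma\mu(\gamma)P(\gamma)J(\gamma),\qquad
J(\gamma)=\sum_\beta\mu(\beta)\,
[t^{24-|\beta\gamma|}]\,Z(\beta\gamma)Y(\beta\gamma).
\end{equation}

Let $r$ cycles of $s$ belong to $d$. For $d\le2$, let $-c$ be the sum of
their classes modulo $4$, where $0\le c\le3$. A pure cycle belonging to
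such a $d$ has class congruent to its size modulo $4$, so
\[
X_d(s)=t^c(x_0+x_1t^4+x_2t^8+\cdots).
\]
For $d\ge4$ the same holds, with $c=2$ if $d=4$ and $r$ is odd, and with
$c=0$ otherwise. The $x_i$ are read off from Lemma~\ref{Lem:F}.
For example, $\rho=1_+^4,\ 3_+1_+,\ \bar1_+1_+$ give
\[
[t^4]X_1(\emptyset)=\frac8{384}+\frac2{12}+\frac{2z}4=\frac3{16}+\frac z2.
\]
Table~\ref{T:X} lists $x_0,x_1,\dots$ for every series in which a
required coefficient is a sum of more than three terms. The signs after
$(r,c)$ are the classes of the cycles of $s$ with $3\mid l$ belonging to
$d$; where no sign is shown, there is no such cycle.

\begin{table}[htbp]
\caption{The series $X_d$}\label{T:X}
\begin{center}\scriptsize
$\begin{array}{c|l|l|l}
\hline
d&(r,c)&z=0&z=-1\\ \hline
1,2&(0,0)&1,\ .1875,\ .01758,\ .12972,\ .12650,\ .18312,\ 15.662
 &1,\ {-.3125},\ .04883,\ {-.04313},\ .04971,\ .01499,\ 11.421\\
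&(1,1)&1,\ .1875,\ .20508,\ .52281,\ .90320,\ 11.356
 &1,\ {-.3125},\ {-.13867},\ {-.08285},\ .01954,\ 5.1668\\
&(1,3)&.5,\ .09375,\ .15822,\ .63457&{-.5},\ .15625,\ {-.06248},\ .15953\\
&(2,0)&2,\ .875,\ .25391,\ 1.5536,\ 7.3132
 &2,\ {-1.125},\ .37891,\ {-.07531},\ 1.4405\\
&(2,2)&1,\ .4375,\ .72695,\ 3.3897,\ 23.776
 &1,\ {-.0625},\ {-.11680},\ .60393,\ 3.4890\\
&(3,1)&4,\ 2.25,\ 2.7266,\ 19.727&4,\ {-2.75},\ .78906,\ 4.5764\\
&(3,3)&3,\ 1.8125,\ 5.0598,\ 66.889&{-1},\ .5625,\ 1.2708,\ 22.155\\
&(4,0)&8,\ 12.5,\ 16.203,\ 141.53,\ 10193&8,\ {-7.5},\ 3.9531,\ 40.964,\ 5230.2\\
&(4,2)&10,\ 12.875,\ 40.113&10,\ {-7.125},\ 10.863\\
&(5,1)&40,\ 94.5,\ 417.52,\ 15137&40,\ {-45.5},\ 61.766,\ 6203.3\\
&(5,3)&60,\ 164.75&20,\ {-27.75}\\
&(6,0)&80,\ 665,\ 5433.8&80,\ 105,\ 554.78\\
&(6,2)&280,\ 1641.5,\ 30311&280,\ {-178.5},\ 8992.4\\
&(7,3)&4200,\ 71442.5&3080,\ 16912.5\\
&(8,0)&2240,\ 132020,\ 8433059&2240,\ 86100,\ 4406449\\
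&(1,3){+}&1.5,\ .78125,\ .39455,\ 5.1834&.5,\ {-.65625},\ .26760,\ 1.7524\\
&(2,0){+}&2,\ 3.875,\ 2.3164,\ 5.0751,\ 90.080
 &2,\ 1.875,\ {-2.0586},\ 1.8524,\ 50.162\\
&(2,2){+}&1,\ 2.9375,\ 2.4457&1,\ {-.5625},\ .28945\\
&(3,1){+}&4,\ 11.25,\ 15.164,\ 78.113&4,\ 6.25,\ {-6.2734},\ 34.557\\
&(3,3){+}&9,\ 13.4375&5,\ {-5.8125}\\
&(4,0){+}&8,\ 48.5,\ 108.45&8,\ 28.5,\ {-38.797}\\
&(4,2){+}&10,\ 69.875,\ 203.05&10,\ 13.875,\ {-17.449}\\
&(5,3){+}&132,\ 817.25&92,\ 84.75\\
&(6,0){+}&80,\ 1745,\ 20837&80,\ 1185,\ 4618.3\\
&(2,2){+}{+}&1,\ 16.4375,\ 47.727&1,\ 9.9375,\ {-8.2418}\\
&(3,3){+}{+}&15,\ 118.0625&11,\ 80.8125\\
&(4,0){+}{+}&8,\ 84.5,\ 1019.7&8,\ 64.5,\ 737.45\\
&(1,1){-}&1,\ .1875,\ 1.4551&1,\ {-.3125},\ {-.38867}\\
&(2,0){-}&2,\ .875,\ 1.7539&2,\ {-1.125},\ 1.8789\\
&(2,2){-}&1,\ 1.4375&1,\ .9375\\ \hline
4&(0,0)&1,\ .125,\ .10156,\ .17246,\ .19394,\ .81890,\ 30.231
 &1,\ .125,\ {-.14844},\ .14121,\ .17480,\ .29532,\ 26.228\\
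&(1,2)&1,\ .625,\ .51406,\ 2.3170,\ 18.259
 &1,\ {-.375},\ {-.36094},\ 1.4967,\ 12.376\\
&(2,0)&4,\ 3.5,\ 6.78125,\ 31.095&4,\ 3.5,\ {-.21875},\ 14.470\\ \hline
8&(0,0)&1,\ .25,\ .09375,\ .22656,\ .25928,\ .48347,\ 4.1155
 &1,\ .25,\ .09375,\ {-.02344},\ .07178,\ .30378,\ 3.6721\\ \hline
\end{array}$
\end{center}
\end{table}

First let $\gamma=\emptyset$. If the classes of $\beta$ have sum
$0,1,2,3$ modulo $4$, then $Z(\beta)$ begins in degree $0,2,4,2$, and
$Y(\beta)$ begins in degree $0,2,0,2$, respectively. So we need all
$\beta$ with $|\beta|\le20$, together with $8^2\,4^2$ and $16\cdot8$.
Table~\ref{T:ZY} gives the coefficients of $Z(\beta)$ and $Y(\beta)$ from
these degrees on, in steps of $t^4$, and the resulting term of
$J(\emptyset)$. A line refers to each value of $z$ under which it has an
entry. For example, for $\beta=8\cdot4^2$ and $z=0$, only
$\alpha=\emptyset,2,2^2$ matter, and
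\begin{align*}
Z&=(3t^3)^2+\tfrac14t^2(8+12.5t^4)^2+\tfrac1{32}t^4(40t)^2+\cdots
 =16t^2+109t^6+\cdots,\\
Y&=(28t^2+80.5t^6)(2+1.5t^4)+\cdots=56t^2+203t^6+\cdots.
\end{align*}
The term is $(16\cdot203+109\cdot56)/2048=4.566\ldots$.

\begin{table}[htbp]
\caption{The terms of $J(\emptyset)$}\label{T:ZY}
\begin{center}\scriptsize\setlength{\arraycolsep}{2pt}
$\begin{array}{c|r|l|l|r|r}
\hline
\beta&1/\mu(\beta)&Z(\beta)&Y(\beta)&z=0&z=-1\\ \hline
\emptyset&1&1,.625,.2891,1.0258,1.7920,5.8746,173.9674
 &1,.375,.3516,.4830,.7891,1.5619,35.4456&213.946&\\
&&1,-.375,-.0859,.1430,.1211,.6760,88.2926
 &1,.375,.1016,.1393,.4887,.7650,30.5491&&118.799\\
4&8&1,\ 1.625,\ 1.6641,\ 9.8200,\ 74.6904&1,\ .875,\ .8891,\ 2.8400,\ 19.6099&13.623&\\
&&1,\ {-.375},\ {-.3359},\ 2.5367,\ 15.4944
 &1,\ {-.125},\ {-.2359},\ 1.3322,\ 12.9788&&3.467\\
4^2&128&3,\ 14.875,\ 62.692,\ 984.190&4,\ 4.5,\ 8.531,\ 34.587&34.762&\\
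&&3,\ {-2.125},\ 11.817,\ 352.701&4,\ 4.5,\ 1.531,\ 15.212&&11.768\\
4^3&3072&16,\ 65,\ 783&28,\ 87.5,\ 584.02&12.030&\\
&&16,\ 9,\ 240&28,\ 59.5,\ 363.52&&4.255\\
4^4&98304&64,\ 600,\ 5705.5&112,\ 882,\ 10539.375&18.745&\\
&&64,\ 280,\ 2209.5&112,\ 882,\ 8831.375&&10.779\\
4^5&3932160&1600&6832&2.780&2.780\\
8&16&1,\ 1.125,\ 3.3516,\ 9.1862&2,\ 2.75,\ 3.6531,\ 10.9441&2.665&\\
&&1,\ {-.875},\ .8516,\ 1.1018&2,\ .75,\ .4031,\ 4.8035&&.456\\
8\cdot4&128&4,\ 7.5,\ 11.781,\ 85.409&8,\ 13,\ 25.5625,\ 96.205&11.039&\\
&&4,\ {-.5},\ {-1.219},\ 22.346&8,\ 13,\ 11.5625,\ 46.455&&2.679\\
8\cdot4^2&2048&16,\ 109&56,\ 203&4.566&\\
&&16,\ 21&56,\ 147&&1.723\\
8\cdot4^3&49152&300&224&1.367&1.367\\
8^2&512&3,\ 14.875&48,\ 134&2.180&\\
&&3,\ {-2.125}&48,\ 134&&.586\\
8^2\,4&4096&16&336&1.313&1.313\\
8^2\,4^2&65536&64&1344&1.313&1.313\\
12&24&1,\ 6.125,\ 25.477&1,\ 3.875,\ 5.014&2.259&\\
&&1,\ 4.125,\ 5.977&1,\ 2.875,\ 3.889&&.905\\
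12\cdot4&192&4,\ 7.5,\ 56.781&4,\ 4.5,\ 35.531&2.099&\\
&&4,\ {-.5},\ 43.781&4,\ 4.5,\ 28.531&&1.495\\
12\cdot4^2&3072&16&28&.146&.146\\
12\cdot8&384&3&8&.063&.063\\
16&32&1,\ 1.625&4,\ 5.5&.375&\\
&&1,\ {-.375}&4,\ 1.5&&0\\
16\cdot4&256&3&16&.188&.188\\
16\cdot8&512&4&96&.750&.750\\
\bar4&8/z&1,\ {-.875},\ .8516&1,\ {-.125},\ {-.2359}&&-.091\\
\bar4\cdot4&64/z&4,\ {-.5},\ {-1.219}&4,\ 4.5,\ 1.531&&.016\\
\bar4\cdot4^2&1024/z&16&28&&-.438\\
\bar4\cdot8&128/z&3&8&&-.188\\ \hline
\multicolumn{4}{r|}{J(\emptyset)}&326.21&164.13\\ \hline
\end{array}$
\end{center}
\end{table}

Now let $\gamma\ne\emptyset$. By Lemma~\ref{Lem:F}(b), $P(\gamma)=0$
unless an even number of cycles belong to each of
$d=5,7,10,14,17,19,28,34,38$. Replacing $g$ by $-g$ changes $\varepsilon$
in all cycles with $l$ odd, and preserves the terms of~\eqref{Eq:main}.
We take one $\gamma$ from each orbit of this involution, and let
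$\omega(\gamma)$ be $\mu(\gamma)P(\gamma)$ times the length of the orbit.
This leaves the types in Table~\ref{T:G}, and the five types
\[
13_+5_-^2,\quad 13_+10_-,\quad 13_+11_-,\quad 7_+^25_-^2,\quad 7_+^210_-.
\]
These five have size at least $23$. They cannot be completed so that
$F_1F_2F_4\ne0$, and hence have $J=0$.

If $|\gamma|\ge20$, only $\beta=\emptyset$ contributes, and $J(\gamma)$ is
a coefficient of degree at most $4$ of $Z(\gamma)Y(\gamma)$.
If $\gamma=10_-$, then $Z(\beta\gamma)=Z(\beta)$ and
$Y(\beta\gamma)=Y(\beta\cdot4)$, both of which are in Table~\ref{T:ZY}.
If $\gamma=5_+^2$, $11_+$ or $13_+$, then $Y(\beta\gamma)=Y(\beta)$.
For these, Table~\ref{T:Z} gives $Z(\beta\gamma)$ for the contributing
$\beta$, in steps of $t^4$, ending with the coefficient to be multiplied
by the leading coefficient of $Y(\beta)$.
Finally, $7_+^2$ has the same series as $5_+^2$, with the last coefficient
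dropped. This gives the values of $J$ in Table~\ref{T:G}.

\begin{table}[htbp]
\caption{The series $Z(\beta\gamma)$}\label{T:Z}
\begin{center}\footnotesize
$\begin{array}{c|r|l|l|l|c|c}
\hline
\gamma&z&\beta=\emptyset&4&4^2&8&8\cdot4\\ \hline
5_+^2&0&1,\ 1.625,\ 3.5141,\ 18.2019&7,\ 20.375&8,\ 116&5&20\\
&-1&1,\ {-.375},\ .0141,\ 4.0312&3,\ {-1.125}&8,\ 52&1&20\\
11_+&0&1,\ .625,\ 1.0391,\ 2.9869&3,\ 3.875&19&1&8\\
&-1&1,\ {-.375},\ {-.0859},\ .4603&1,\ {-.375}&7&1&8\\
13_+&0&1,\ .625,\ 1.2822&3&4&2&\\
&-1&0,\ 0,\ .2432&0&4&2&\\ \hline
\end{array}$
\end{center}
\end{table}

\begin{table}[htbp]
\caption{The values $J(\gamma)$ for $\gamma\ne\emptyset$}\label{T:G}
\begin{center}\footnotesize
$\begin{array}{c|c|r|r||c|c|r|r}
\hline
\gamma&\omega&z=0&z=-1&\gamma&\omega&z=0&z=-1\\ \hline
10_-&1/10&12.018&4.418&10_-5_+^2&1/100&1&1\\
5_+^2&1/10&29.668&7.231&11_+5_+^2&1/110&5&1\\
11_+&2/11&6.110&1.310&11_+5_-^2&1/110&1&1\\
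13_+&4/13&2.618&.618&11_+10_-&1/55&1&1\\
7_+^2&1/7&5.6&.6&11_+^2&123/242&1&1\\
20_-&1/10&3&1&11_+11_-&1/121&1&1\\
10_-^2&21/200&7&3&22_+&1/11&1&1\\
5_+^4&73/1200&27&3&22_-&1/22&1&1\\
15_+5_+&1/15&6&3&13_+5_+^2&1/65&4&4\\
\bar5_+5_+&z/5&3&0&23_+&2/23&1&1\\
5_+^25_-^2&1/400&3&3&13_+11_+&4/143&2&2\\
10_+5_+5_-&1/20&9&1&7_+^25_+^2&1/140&8&8\\
10_+^2&1/8&3&3&&&&\\ \hline
\multicolumn{6}{r|}{\sum\omega(\gamma)J(\gamma)}&11.79&3.87\\ \hline
\end{array}$
\end{center}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm}]
By~\eqref{Eq:main} and Tables~\ref{T:ZY} and~\ref{T:G}, the integers
$H_{24}(0)$ and $H_{24}(-1)$ lie within $0.1$ of $326.21+11.79$ and
$164.13+3.87$, respectively. Hence
\[
H_{24}(0)=338,\qquad H_{24}(-1)=168.
\]
By Lemma~\ref{Lem:S}, exactly $338-168=170$ classes have minimum weight
$3$. The other $168$ classes have minimum weight $6$ or $9$. Exactly two
have minimum weight $9$~\cite{LPS}, so $166$ have minimum weight $6$.
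\end{proof}

Two checks are available. With all the digits carried in the calculation,
both sums differ from the above integers by less than $10^{-6}$.
Moreover, the lower coefficients of the same series give
$H_n(0)=1,1,3,7,24$ and $H_n(-1)=0,0,1,1,6$ for $n=4,8,12,16,20$, in
agreement with~\cite{CPS,MPS,PSW}.

\end{document}
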